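\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\bb}{\mathfrak b}
\newcommand{\mfl}{\mathfrak l}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\VV}{\mathbb V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\vac}{|0\rangle}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
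\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Completeness for cyclotomic Gaudin models]{Cyclotomic Gaudin models:\\ completeness of the Bethe ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Bethe ansatz for the cyclotomic Gaudin model is complete, for every simple Lie algebra $\g$, every automorphism $\sigma$ of finite order and all positions of the marked points. For this the Bethe roots must be allowed to meet one another, the marked points and the origin, and the Borel subalgebra must be chosen according to the weight.

Each joint eigenspace is identified with a space attached to the origin alone. Its dimension is bounded independently of the spin chain, but can exceed one, in contrast to the usual Gaudin model.

For every symmetric pair and real marked points, the Bethe vectors give a basis of singular vectors. With one marked point they give a basis of each multiplicity space for the branching from $\g$ to $\g^\sigma$.
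\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and overview}

Let $\g$ be a complex simple Lie algebra, $\omega$ a primitive $T$th root of unity, and $\sigma$ an automorphism of $\g$ with $\sigma^T=\id$. Take points $z_1,\dots,z_N\in\C^\times$ with distinct $T$th powers, and attach a $\g$-module $V_{z_j}$ to each. The operators
\begin{equation}\label{Ham}
\mathcal H_i=\sum_{r=0}^{T-1}\sum_{j\neq i}\frac{I^{a(i)}\,\sigma^rI_a^{(j)}}{z_i-\omega^{-r}z_j}
+\sum_{r=1}^{T-1}\frac{I^{a(i)}\,\sigma^rI_a^{(i)}}{(1-\omega^r)z_i},\qquad i=1,\dots,N,
\end{equation}
where $I^a$ and $I_a$ are dual bases of $\g$, act on $V=\bigotimes_jV_{z_j}$. They commute with one another and with the fixed subalgebra $\g^\sigma$, and they go back to T.~Skrypnyk \cite{Skr}.

B.~Vicedo and C.~Young \cite{VY} placed these operators in a large commutative algebra, the \emph{cyclotomic Gaudin algebra}, and built a joint eigenvector from each solution of a system of Bethe equations. They asked whether these vectors are singular for $\g^\sigma$, and whether they form a basis of the singular vectors. For $N=1$ this is a question about the branching from $\g$ to $\g^\sigma$. In this paper we answer both questions for all $\sigma$.

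\bigskip

The vectors of \cite{VY} are indeed singular. They do not span in general, even for an involution of $\mathfrak{sl}_4$ and generic marked points (\S\ref{sec:ex1}). The ansatz becomes complete after two changes.

First, Bethe roots must be allowed to collide. We record a configuration of Bethe roots by an $\h$-valued rational function
\begin{equation}\label{chi}
\chi(t)=\frac{\mu_0}{t}+\sum_{x}\sum_{r=0}^{T-1}\frac{\sigma^r\mu_x}{t-\omega^rx},\qquad \sigma\mu_0=\mu_0,
\end{equation}
which we call a \emph{Cartan connection}. Here $x$ runs over representatives of the nonzero orbits of $\Gamma=\la\omega\ra$. In \cite{VY} the residue $\mu_x$ is a highest weight at a marked point and minus a simple root at a Bethe root, while $\mu_0$ is a certain fixed weight $\lambda_0$. We allow any number of Bethe roots at any point, the origin included.

The Bethe equation at a point $x$ is then replaced by a finite system of linear equations, depending on a finite jet of $\chi$ at $x$. Call its solution space $E_x(\chi)$. The swapping procedure of \cite{FFR,VY} gives a linear map $\epsilon:\bigotimes_xE_x(\chi)\to V$, and we call the vectors in its image \emph{Bethe vectors}.

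Second, $\g$ usually has several $\sigma$-stable Borel subalgebras containing a given Borel subalgebra of $\g^\sigma$, and the choice matters. To find the space $V^\sing_\nu$ of $\g^\sigma$-singular vectors of weight $\nu$, we use one for which $T\nu+\lambda_0+\varrho$ is dominant, where $\varrho$ is the Weyl vector. We say that it is \emph{adapted} to $\nu$. For finite-dimensional modules such a choice always exists.

Let $[\chi]$ be the oper, for the Langlands dual Lie algebra, represented by $\partial_t+p_{-1}-\chi(t)$. For dominant integral $\lambda$, let $\Op^\lambda$ be the set of opers on a punctured disc which have a regular singularity with residue $-\lambda-\varrho$ and trivial monodromy. Let $\lambda_x$ be the highest weight of $V_x$ if $x$ is marked, and $\lambda_x=0$ at the other nonzero orbits.

\begin{thm}\label{main}
Let the $V_{z_j}$ be finite-dimensional and irreducible, let $\nu$ be a highest weight of $\g^\sigma$ in $V$, and use a Borel subalgebra adapted to $\nu$.
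\begin{enumerate}[(i)]
\item Every joint eigenvector of the cyclotomic Gaudin algebra in $V^\sing_\nu$ is a Bethe vector.
\item The joint eigenvalues on $V_\nu^\sing$ correspond bijectively to the Cartan connections $\chi$ such that $\chi(t)\sim(T\nu+\lambda_0)/t$ at infinity, $[\chi]\in\Op^{\lambda_x}$ at every $x\neq0$, and $E_0(\chi)\neq0$. The eigenvalue is the oper $[\chi]$.
\item The eigenspace of $\chi$ is isomorphic to $E_0(\chi)$. It is a line if $\mu_0=\lambda_0$, and its dimension is always at most a constant depending only on $(\g,\sigma,T)$.
\item If $T=2$ and the $z_j$ are real, then $V^\sing_\nu$ has a basis of Bethe vectors.
\end{enumerate}
\end{thm}

Part (i) holds for arbitrary highest weight modules, including the Verma modules of \cite{VY}, whenever the Borel subalgebra is adapted to $\nu$. It comes from a stronger statement, Theorem \ref{iso}, which describes all of $V^\sing_\nu$, Jordan blocks included.

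The space $E_0(\chi)$ cannot be removed from (iii). In \S\ref{sec:ex2} we give an inner automorphism of $\mathfrak{sl}_6$ for which there is a two-dimensional eigenspace for every $N$ and \emph{all} positions of the marked points. So the cyclotomic Gaudin algebra need not have simple spectrum, even generically.

\bigskip

Let us recall what is known for $\sigma=\id$ and $T=1$. The Bethe equations in their naive form can be incomplete \cite{MV}. The description of the spectrum by opers with trivial monodromy was proposed in \cite{FFR,Fre05}. It was proved for $\mathfrak{gl}_n$ by Mukhin, Tarasov and Varchenko \cite{MTV} and in general by Rybnikov \cite{Ryb}, and each eigenspace is a line \cite{Ryb,Lu}. We use these results only to determine the spaces $E_x(\chi)$ for $x\neq0$; part (i) is independent of them.

In the cyclotomic case, Varchenko and Young studied the nonvanishing of Bethe vectors for diagram automorphisms \cite{VarY}. Lacroix and Vicedo introduced cyclotomic opers and conjectured that they govern the spectrum \cite{LV}. Inner automorphisms with $\g^\sigma=\h$ give trigonometric Gaudin models, whose spectra are studied in \cite{IKR} for generic values of the parameter. The values arising here are rational, and are often resonant.

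\bigskip

Our method is to regard the Bethe equations as a differential. We take the BRST complex of the loop algebra of $\n$, with coefficients in critical level modules placed at all points of $\C$ at once. At the critical level its Cartan currents commute, and their joint eigenvalues are the functions \eqref{chi}. When one expands at infinity, all marked points move to the origin to leading order. The cohomology of the leading term is computed by a Laplacian, and the condition that the Borel subalgebra be adapted is what makes this Laplacian invertible. A rationality lemma then shows that every formal cocycle at infinity comes from finitely many points of $\C$.

Several ingredients are borrowed. The Laplacian is Kostant's \cite{Kos}, in the form given by the $N=2$ algebra of Kazama and Suzuki \cite{KS,HT}. Frenkel and Gaitsgory showed that the centre acts on semi-infinite cohomology through the Miura transformation \cite{FG06}, and that the two centres in the chiral differential operators agree \cite{FG04}; Propositions \ref{eigen} and \ref{transpose} are global forms of these facts. The comparison of a Gaudin algebra with functions on a critical set is familiar from Varchenko's work on arrangements \cite{Var}.

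\bigskip

The paper is organized as follows. In \S\ref{sec:brst} we set up the complex and its expansion at infinity. In \S\ref{sec:bethe} we define Bethe vectors and compute their eigenvalues. Completeness and the rest of Theorem \ref{main} are proved in \S\ref{sec:complete}, and \S\ref{sec:examples} contains examples. The rationality lemma is proved in Appendix \ref{app}.

\bigskip

Two questions are left open. We do not know whether $\dim E_0(\chi)\leq1$ for all involutions; by Theorem \ref{main} this would give simple spectrum for every symmetric pair at real marked points. Also, the condition $E_0(\chi)\neq0$ is given here by linear algebra, and it would be good to have a description of it in terms of opers.

\section{The cyclotomic Gaudin model and its BRST complex}\label{sec:brst}

\subsection{Notation, and adapted Borel subalgebras}
Normalize the invariant form $\la\cdot,\cdot\ra$ so that long roots have square length $2$. Fix a Cartan subalgebra $\h^\sigma$ of $\g^\sigma$. Its centralizer $\h$ is a Cartan subalgebra of $\g$ \cite[Lemma 8.1]{Kac}. We identify $\h^*$ with $\h$, and regard weights of $\h^\sigma$ as $\sigma$-invariant elements of $\h$.

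Let $\g=\n_-\oplus\h\oplus\n$ be a $\sigma$-stable triangular decomposition, and put $\bb_-=\n_-\oplus\h$. Choose root vectors with $\la e_\alpha,f_\alpha\ra=1$. Unless we say otherwise, the $V_{z_j}$ are arbitrary highest weight modules. Let $V_\nu^\sing$ be the space of vectors of $\h^\sigma$-weight $\nu$ killed by $\n^\sigma$.

Following \cite{VY}, define a $\sigma$-invariant weight $\lambda_0$ by
\[
\la\lambda_0,h\ra=\sum_{r=1}^{T-1}\frac{\tr_\n(\sigma^{-r}\ad h)}{1-\omega^r},
\qquad\text{and put}\qquad \tilde\nu=T\nu+\lambda_0+\varrho .
\]
The Borel subalgebra is \emph{adapted} to $\nu$ if $\re\la\tilde\nu,\alpha\ra\geq0$ for every positive root $\alpha$.

\begin{lem}\label{adapted}
Fix $\n^\sigma$, and let $\nu$ be a highest weight of $\g^\sigma$ in a finite-dimensional $\g$-module. Then some $\sigma$-stable decomposition with this $\n^\sigma$ is adapted to $\nu$.
\end{lem}
\begin{proof}
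Let $\g_m$ be the $\omega^m$-eigenspace of $\sigma$. For $0\leq m<T$ we have $\sum_{r=1}^{T-1}\omega^{-mr}/(1-\omega^r)=\frac{T-1}2-m$. So, on $\h^\sigma$,
\begin{equation}\label{l0}
\lambda_0+\varrho=\sum_{m=0}^{T-1}\Big(\frac T2-m\Big)\tr_{\n\cap\g_m}\ad
=T\varrho^\sigma+\frac12\sum_{m=1}^{T-1}\Big(\frac T2-m\Big)\tr_{\g_m}\ad,
\end{equation}
where $\varrho^\sigma$ is the Weyl vector of $\g^\sigma$. The last sum is a character of $\g^\sigma$. Hence $\tilde\nu$ depends only on $\nu$ and $\n^\sigma$, and it is real and strictly dominant for $\g^\sigma$. Take the positive system defined by a regular real element of $\h^\sigma$ close to $\tilde\nu$.
\end{proof}

\subsection{The vertex algebra $\A$}\label{sec:A}
Let $\VV$ be the vacuum module of $\widehat\g$ at the critical level $-h^\vee$, and $\mathfrak Z=\VV^{\g[[t]]}$ its centre. It contains $S=\frac12I^a[-1]I_a[-1]\vac$.

Let $\mathsf F$ be generated by odd fields $b_x$, $x\in\n$, of conformal weight $1$, and $c_y$, $y\in\n_-$, of conformal weight $0$, with $b_x(t)c_y(t')\sim\la x,y\ra/(t-t')$. We give $c_y$ ghost number $1$ and $b_x$ ghost number $-1$; superscripts on complexes will denote ghost number. In $\A=\VV\otimes\mathsf F$ put
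\begin{gather*}
\hat y=y+\sum_\alpha:\!c_{[y,f_\alpha]}b_{e_\alpha}\!:\qquad(y\in\bb_-),\\
G^+=\sum_\alpha e_\alpha c_{f_\alpha}-\frac12\sum_{\alpha,\beta}c_{f_\alpha}c_{f_\beta}b_{[e_\alpha,e_\beta]},\qquad
G^-=\sum_\alpha f_\alpha b_{e_\alpha}-\frac12\sum_{\alpha,\beta}b_{e_\alpha}b_{e_\beta}c_{[f_\alpha,f_\beta]}.
\end{gather*}
The operator $Q=G^+_{(0)}$ is the BRST differential. We need three standard facts.

\begin{enumerate}[(a)]
\item The modes of the $\hat y$ and the $c_y$ span the loop superalgebra of $\bb_-\ltimes\n_-$, with $\n_-$ odd and abelian. There is no central term, because the level is critical. In particular the fields $\hat h$, $h\in\h$, generate a commutative vertex algebra $\pi_0$.
\item The subalgebra $\A_-$ generated by the $\hat y$ and the $c_y$ is a subcomplex. The fields $\hat h$ commute with $G^\pm$, and for each simple root
\begin{equation}\label{Qf}
Q\hat f_i=\hat\alpha_i[-1]c_{f_i}.
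\end{equation}
As a complex, $\A$ is the tensor product of $\A_-$ with the subalgebra generated by the $b_x$ and the $Qb_x$, and the latter has cohomology $\C$. See \cite[\S15.2]{FB}, with the Drinfeld--Sokolov character set to zero. So the part of $\A$ of $\h$-weight zero has cohomology $\pi_0$, in ghost number $0$.
\item For $y\in\n_-$ and $n\geq0$ we have $G^-_{(n)}c_y=\delta_{n0}\hat y$ and $G^-_{(n)}\hat y=0$. With dual bases $h_r,h^r$ of $\h$,
\begin{equation}\label{KS}
QG^-=S-\frac12\sum_r\hat h_r[-1]\hat h^r[-1]\vac+\hat\varrho[-2]\vac .
\end{equation}
This is the relation of \cite{KS,HT} stating that the twisted stress tensor of the coset $G/T$ is exact, multiplied by $k+h^\vee$ and evaluated at $k=-h^\vee$.
\end{enumerate}

\subsection{Local modules and their tensor product}
If $\mathcal O$ is a $\Gamma$-stable space of functions, we write $\g(\mathcal O)$, $\h(\mathcal O)$, $\n_-(\mathcal O)$ for the \emph{equivariant} elements, those with $\xi(\omega t)=\sigma\xi(t)$. Let $\mfl(\mathcal O)$ be the sum of $\g(\mathcal O)$, $\n(\mathcal O)$ and the equivariant forms in $\n_-\otimes\mathcal O\,dt$. These are the test functions for the currents, the $b$'s and the $c$'s respectively. Let $\cR$ be the space of all rational functions vanishing at infinity.

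From now on $x$ runs over $0$ and a set of representatives of the nonzero $\Gamma$-orbits which contains the $z_j$. For $x\neq0$ let $\A_x$ be the $\A$-module, in the coordinate $t-x$, induced from $V_x$. Here $V_x=\C$ if $x$ is not marked.

For a $\g^\sigma$-module $U$, let $\A_0(U)$ be induced from $U$ over the central extension of $\mfl(\C((t)))$, where $\mfl(\C[[t]])$ acts on $U$ through $\g^\sigma$. This is a twisted $\A$-module, and we write its fields in the coordinate $t$, as in \cite{VY,VY2}. At the origin every residue carries a factor $1/T$. Put $\A_0=\A_0(\C)$.

The twisted propagator of the ghosts is $\sum_r\omega^r\la\sigma^rx,y\ra/(\omega^rt-t')$. Its terms with $r\neq0$ give
\begin{equation}\label{charge}
\hat h(t)\vac=\la\lambda_0,h\ra\,t^{-1}\vac+O(1)\qquad\text{in }\A_0 .
\end{equation}
So $\lambda_0$ is the charge of the twisted ghost vacuum.

Let $\cA=\bigotimes'_x\A_x$ be the tensor product in which almost all factors are the vacuum. It has the differential $Q=\sum_xQ_x$. An equivariant rational function acts on $\cA$ by the sum of its Laurent expansions. For $\xi\in\bb_-(\C(t))$ we write $\hat\xi$ for the resulting mode of the currents $\hat y$.

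Every collection of polar parts comes from a unique element of $\mfl(\cR)$, and the central terms vanish on $\mfl(\cR)$. So $\cA\cong U(\mfl(\cR))\otimes V$ by the PBW theorem. Let
\[
\epsilon:\cA\to\cA/\mfl(\cR)\cA\cong V
\]
be the projection onto the coinvariants.

Let $u\neq0$ represent an unmarked orbit, and write $\cA=\A\otimes\cA^u$, with the first factor at $u$. The \emph{cyclotomic Gaudin algebra} is generated by the operators $Z(u)$, $Z\in\mathfrak Z$, defined by
\begin{equation}\label{Zu}
\epsilon(Z\otimes w)=Z(u)\,\epsilon(w),\qquad w\in\cA^u .
\end{equation}
For $w\in V$ this is the definition in \cite{VY}. The formula follows for all $w$, because $Z$ is killed by the modes regular at $u$.

\subsection{Expansion at infinity}\label{sec:exp}
Grade $\mfl_-=\mfl(t^{-1}\C[t^{-1}])$ by giving $t^{-n}$ degree $n$ and $dt$ degree $-1$. Put
\[
\widehat\cA=\prod_{d\geq0}U(\mfl_-)_d\otimes V .
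\]
It is a module over the central extension of $\mfl(\C((t^{-1})))$, with polynomials acting on $V$ by evaluation at the $z_j$. It has a descending filtration by $d$. To leading order a polynomial acts on $V$ by its constant term, so the associated graded module is $\A_0(V)$. The modes of normally ordered products converge on $\widehat\cA$, and their leading terms are the same modes on $\A_0(V)$.

\begin{lem}\label{expand}
Expansion at infinity gives an injection $\cA\to\widehat\cA$ which commutes with $\mfl(\C(t))$, with $Q$ and with the $\hat\xi$. Moreover $\epsilon Q=0$, and $\epsilon\hat\xi=0$ for $\xi\in\bb_-(\cR)$.
\end{lem}
\begin{proof}
The map commutes with $\mfl(\C(t))$ by construction, and it is injective by the PBW theorem. The continuous dual of $\widehat\cA$ is a smooth module at infinity, hence a twisted $\A$-module. Its pairing with $\cA$ is invariant under the generating fields of $\A$, and therefore under all fields. This is the theorem that the coinvariants of a vertex algebra can be computed from a generating Lie algebra; see \cite[\S9.3]{FB} and, for the twisted case, \cite{FS,VY2}. Odd generators only introduce signs.

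The part of degree zero in $\widehat\cA$ is $V$ tensored with an exterior algebra on modes of $c$, and $\epsilon$ is the component of degree zero and ghost number zero. Now $Q$ preserves the filtration and raises the ghost number, while $\hat\xi$ raises the filtration if $\xi$ vanishes at infinity.
\end{proof}

\section{Bethe vectors}\label{sec:bethe}

\subsection{The Bethe complex}
Let $C_x\subset\A_x$ be generated from $V_x$ by the modes of $\A_-$. It is a subcomplex, in ghost numbers $\geq0$. Let $N_x\subset C_x$ be generated from $V_x$ by the modes of $\hat y$ and $c_y$ with $y\in\n_-$. If $P_x$ is the span of the negative modes of the $\hat h$, then
\[
C_x=\Sym(P_x)\otimes N_x .
\]
The non-negative modes of the $\hat h$ act on the second factor only. The space $N_x^0$ is just the module induced from $V_x$ over the loop algebra of $\n_-$.

Put $\cC=\bigotimes'_xC_x$, and define the \emph{Bethe complex}
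\[
\cK=\cC\big/\widehat{\h(\cR)}\,\cC .
\]
By the PBW theorem,
\[
\cK\cong\textstyle\bigotimes'_xN_x,\qquad \cK^0\cong U(\n_-(\cR))\otimes V .
\]
The map $\epsilon$ descends to $\cK$. On $\cK^0$ it is the projection onto the $\n_-(\cR)$-coinvariants, so it is computed by cyclotomic swapping. Let $\cK_\nu$ be the subcomplex in which the weights of the vectors and modes add up to the $\h^\sigma$-weight $\nu$, and put
\[
\cB_\nu=\ker\big(Q:\cK^0_\nu\to\cK^1_\nu\big).
\]

The commutative Lie algebra $\h(\C[t])$ acts on $\cK$ and commutes with $Q$. We collect this action in an operator $\bm\chi(u)$, where $\la\bm\chi(u),h\ra$ is the mode with test function
\[
\xi_{u,h}(t)=\sum_{r=0}^{T-1}\frac{\sigma^rh}{u-\omega^{-r}t},
\]
acting at all points other than $u$. On each vector, $\bm\chi(u)$ is rational in $u$. Its expansion in $u^{-1}$ generates the action of $\h(\C[t])$, and on $\cK_\nu$ it begins with $(T\nu+\lambda_0)/u$.

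\subsection{Local Bethe vectors}
Let $\chi$ be a Cartan connection as in \eqref{chi}. It assigns the number $\res_x\la\chi,\xi\ra$ to the mode of $\hat h$ at $x$ with test function $\xi$. Substituting these numbers for the elements of $P_x$ turns $Q_x$ into a differential $Q_{x,\chi}$ on $N_x$. Define
\[
E_x(\chi)=\big\{v\in N^0_x:\ Q_{x,\chi}v=0,\ \text{ and }\ \hat\xi v=\res_x\la\chi,\xi\ra\,v\ \text{ for all $\h$-valued $\xi$ regular at }x\big\}.
\]
The second condition says that $v$ has charge $\mu_x$ and is killed by the positive modes. By Lemma \ref{rat}(2) such vectors form a finite-dimensional space. Hence $E_x(\chi)$ depends only on a finite jet of $\chi$ at $x$.

If $\mu_x=\lambda_x$ then $E_x(\chi)$ is the highest weight line. By \eqref{charge}, this is also true for $x=0$.

Suppose that $x=w\neq0$ is unmarked and $\mu_w=-\alpha_i$. Then the only candidate is $\hat f_i[-1]\vac$. By \eqref{Qf} it lies in $E_w(\chi)$ exactly when the constant term of $\la\chi(t),\alpha_i\ra$ at $w$ vanishes. This is the cyclotomic Bethe equation of \cite{VY}. If all the poles of $\chi$ are of these two kinds, the swapping which computes $\epsilon$ is the recursion defining the cyclotomic weight function of \cite{VY}.

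\begin{prop}\label{local}
The joint eigenvalues of $\bm\chi(u)$ on $\cB_\nu$ are Cartan connections $\chi$ with $\chi(t)\sim(T\nu+\lambda_0)/t$. The eigenspace of such a $\chi$ is $\bigotimes_xE_x(\chi)$.
\end{prop}
\begin{proof}
Polynomials interpolate finitely many jets. So an eigenvector of $\h(\C[t])$ in $\bigotimes'_xN_x$ is an eigenvector of every non-negative Cartan mode at every point. The positive modes are locally nilpotent. Hence the eigenvalue has the form \eqref{chi}, and the eigenspace is the tensor product of the local eigenspaces.

Let $v$ be such an eigenvector. In $\cC$, write $Qv=\sum_kp_k\otimes w_k$ with linearly independent $p_k\in\Sym(\bigoplus_xP_x)$. Since $Q$ commutes with the Cartan modes, each $w_k$ is an eigenvector with the same eigenvalue $\chi$.

An element $p\in\bigoplus_xP_x$ is the polar part of a unique $\xi\in\h(\cR)$, and in $\cK$ it acts as minus the regular parts of $\xi$. The form $\la\chi,\xi\ra dt$ has no pole at infinity. By the residue theorem, $p$ therefore acts on the class of $w_k$ by the number that $\chi$ assigns to it.

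Thus $Qv=\sum_xQ_{x,\chi}v$ in $\cK$. All the complexes lie in ghost numbers $\geq0$, so the kernel in ghost number zero is the tensor product of the local kernels.
\end{proof}

\subsection{Eigenvalues}
Let $\rho:\mathfrak Z\to\pi_0$ be the map given by the Wakimoto construction, as in \cite{FFR,VY}. Elements of $\pi_0$ can be evaluated on an $\h$-valued function $\chi$, by sending $\hat h[-n-1]$ to $\la\chi^{(n)}(u),h\ra/n!$. By the theorem of Feigin and Frenkel, $\mathfrak Z$ is the algebra of functions on opers, and $\rho(Z)(\chi)$ is the value of $Z$ at the oper $[\chi]$; see \cite{Fre05,Fre07}.

\begin{prop}\label{eigen}
For $v\in\cB_\nu$ the vector $\epsilon(v)$ is singular for $\g^\sigma$, and
\[
Z(u)\,\epsilon(v)=\epsilon\big(\rho(Z)(\bm\chi(u))\,v\big)\qquad\text{for all }Z\in\mathfrak Z .
\]
\end{prop}
\begin{proof}
The part of degree zero in the expansion of $\cK$ at infinity is the Chevalley complex of $\n^\sigma$ with coefficients in $V$. Since $\epsilon(v)$ is the leading term of a cocycle, it is killed by $\n^\sigma$.

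Take $u$ outside the finite set of orbits supporting $v$. Let $D\subset\A$ be the subcomplex of $\h$-weight zero, placed at $u$. By \S\ref{sec:A}(b) there is a unique $\rho'(Z)\in\pi_0$ with
\[
a:=Z-\rho'(Z)\in QD^{-1}.
\]
The vector $a$ is killed by all non-negative Cartan modes. The complex
\[
D'=(\cdots\to D^{-2}\to D^{-1}\to QD^{-1}\to0)
\]
is acyclic and stable under these modes.

Let $\h'\subset\h(\cR)$ consist of the functions regular at $u$. Let $\cC^u_\nu$ be the weight $\nu$ part of the tensor product of the $C_x$ over $x\neq u$. It is a bounded complex of free $\Sym(\h')$-modules. Hence the coinvariants $(D'\otimes\cC^u_\nu)/\h'$ form an acyclic complex.

Lift $v$ to $\cC_\nu^u$. Then $Qv\in\h'\cC^u_\nu$ and $\h'a=0$, so $a\otimes v$ is a cocycle in these coinvariants, and therefore a coboundary. By Lemma \ref{expand}, $\epsilon(a\otimes v)=0$. With \eqref{Zu} this gives
\[
Z(u)\epsilon(v)=\epsilon(\rho'(Z)\otimes v).
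\]
We now swap the Cartan modes off the point $u$, using $\xi_{u,h}$ and its derivatives in $u$. There is no self-interaction, because non-negative modes kill $\pi_0$. The result is $\epsilon(\rho'(Z)(\bm\chi(u))v)$.

It remains to see that $\rho'=\rho$. Take $T=1$ and let $v$ be the product of the highest weight vectors. Its eigenvalue is $\rho'(Z)(\chi)$ by the above and $\rho(Z)(\chi)$ by \cite{FFR}, where $\chi=\sum_j\lambda_{z_j}/(u-z_j)$. Functions of this form realize all finite jets.
\end{proof}

In particular the Bethe vectors of \cite{VY} are singular, for any choice of Borel subalgebra.

\section{Completeness}\label{sec:complete}

\subsection{The homogeneous complex}
For a $\g^\sigma$-module $U$ define $C_0(U)\subset\A_0(U)$ as before, and put
\[
K(U)=C_0(U)/P_0C_0(U).
\]
This complex is graded by the degree $d$ of \S\ref{sec:exp} and by $\h^\sigma$-weights.

\begin{lem}\label{laplace}
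Let $U$ be a highest weight module with highest weight $\nu'$. Then $K(U)_\nu$ is acyclic unless $\la\tilde\nu,\tilde\nu\ra=\la\tilde\nu',\tilde\nu'\ra$.
\end{lem}
\begin{proof}
The state $G^-$ is $\sigma$-invariant. Let $G$ be its mode of degree zero. It kills $U$, since there are no vectors of degree zero and ghost number $-1$. By \S\ref{sec:A}(b),(c) it therefore preserves $C_0(U)$ and descends to $K(U)$.

Up to a nonzero factor, $QG+GQ$ is the mode of degree zero of the right side of \eqref{KS}. The mode of $S$ is central and preserves degree and weight, so it acts on $\A_0(U)$ by a scalar. The terms containing a negative Cartan mode vanish on $K(U)$. On weight $\nu$ the remaining terms give $-\frac12\la\mu,\mu\ra-\la\varrho,\mu\ra$, where $\mu=T\nu+\lambda_0$.

Both $Q$ and $G$ kill the highest weight vector, and this fixes the scalar. So on $K(U)_\nu$ the operator $QG+GQ$ is a nonzero multiple of $\la\tilde\nu',\tilde\nu'\ra-\la\tilde\nu,\tilde\nu\ra$.
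\end{proof}

\subsection{All singular vectors come from the Bethe complex}

\begin{thm}\label{iso}
If the Borel subalgebra is adapted to $\nu$, then $\epsilon:\cB_\nu\to V^\sing_\nu$ is an isomorphism.
\end{thm}
\begin{proof}
Let $\widehat\cK_\nu$ be the completion of $\cK_\nu$ at infinity. It is obtained from the closure of $\cC$ in $\widehat\cA$ by dividing by the closed image of $\h(\cR)$. By the PBW theorem $\cK_\nu$ embeds in $\widehat\cK_\nu$, and the associated graded complex of $\widehat\cK_\nu$ is $K(V)_\nu$.

Write $\nu'\geq\nu$ if $\gamma=\nu'-\nu$ is a sum of restrictions to $\h^\sigma$ of positive roots of $\g$. A nonempty sum of this kind is nonzero, because $\h^\sigma$ contains the half sum of the positive coroots. The weight spaces of $V$ with weights $\geq\nu$ have finite total dimension. So $V$ has a finite filtration by $\g^\sigma$-modules in which each quotient $U$ either has no weight $\geq\nu$, or is a highest weight module with highest weight $\nu'\geq\nu$.

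In the first case $K(U)_\nu=0$. If $\gamma=0$, then $K(U)_\nu$ is the highest weight line,  in degree $d=0$. If $\gamma\neq0$, then
\[
\re\big(\la\tilde\nu',\tilde\nu'\ra-\la\tilde\nu,\tilde\nu\ra\big)=2T\re\la\tilde\nu,\gamma\ra+T^2\la\gamma,\gamma\ra>0,
\]
so $K(U)_\nu$ is acyclic by Lemma \ref{laplace}. This is where we use that the Borel subalgebra is adapted.

Thus $K(V)_\nu$ is acyclic in every degree $d>0$. In degree $d=0$ it is the weight $\nu$ part of the Chevalley complex of $\n^\sigma$, whose $H^0$ is $V^\sing_\nu$. The filtration is complete, so
\[
\epsilon:H^0(\widehat\cK_\nu)\xrightarrow{\ \sim\ }V^\sing_\nu .
\]
In particular $H^0(\widehat\cK_\nu)$ is a finite-dimensional subspace of $\widehat\cK^0_\nu$ which is stable under $\h(\C[t])$. By Lemma \ref{rat}(1) it lies in $\cK_\nu^0$. Hence it equals $\cB_\nu$.
\end{proof}

\subsection{Eigenvectors}
We next recall why a Cartan connection with dominant residue at infinity is determined by its oper.

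\begin{lem}\label{miura}
Let $B$ be a commutative $\C$-algebra. Let $\chi,\chi'\in\h\otimes t^{-1}B[[t^{-1}]]$ have the same leading term $\mu/t$, where $\mu\in\h$ and $\re\la\mu+\varrho,\alpha\ra\geq0$ for all $\alpha>0$. If $[\chi]=[\chi']$, then $\chi=\chi'$.
\end{lem}
\begin{proof}
After a gauge transformation by $t^\varrho$, both connections take the form
\[
t\partial_t+p_{-1}-\mu-\varrho+O(t^{-1}).
\]
Each can be brought to Drinfeld--Sokolov canonical form by an element of ${}^LN(B[[t^{-1}]])$. So they differ by an element $g$ of this group. The element $g(\infty)$ fixes $p_{-1}-\mu-\varrho$, so $g(\infty)=1$.

If $g\neq1$, write $g=\exp(Xt^{-n}+\cdots)$ with $X\neq0$ and $n>0$. Then
\[
\big(n+\ad(\mu+\varrho)-\ad p_{-1}\big)X
\]
lies in the Cartan subalgebra. A root component of $X$ of maximal height gives $n+\la\mu+\varrho,\alpha^\vee\ra=0$ for some $\alpha>0$, a contradiction.
\end{proof}

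\begin{thm}\label{complete}
Suppose the Borel subalgebra is adapted to $\nu$. The joint eigenvalues of the cyclotomic Gaudin algebra on $V^\sing_\nu$ correspond bijectively, by $\chi\mapsto[\chi]$, to the Cartan connections with $\chi(t)\sim(T\nu+\lambda_0)/t$ and $E_x(\chi)\neq0$ for all $x$. The map $\epsilon$ identifies $\bigotimes_xE_x(\chi)$ with the corresponding eigenspace.
\end{thm}
\begin{proof}
By Propositions \ref{local} and \ref{eigen} and Theorem \ref{iso}, $\epsilon$ embeds $\bigotimes_xE_x(\chi)$ in the eigenspace with eigenvalue $[\chi]$. Different $\chi$ give different opers, by Lemma \ref{miura}.

Conversely, write a joint eigenvector as $\epsilon(v)$ with $v\in\cB_\nu$. Let $B$ be the algebra of operators generated by the coefficients of $\bm\chi(u)$ on the cyclic submodule through $v$. Since $\epsilon$ is injective, Proposition \ref{eigen} shows that each $\rho(Z)(\bm\chi(u))$ acts on $v$ as a scalar. It is therefore a scalar in $B$.

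Let $\chi$ be the image of $\bm\chi$ under a homomorphism $B\to\C$. Then $[\bm\chi]=[\chi]$, so $\bm\chi=\chi$ by Lemma \ref{miura}. Thus $v$ is an eigenvector of $\bm\chi(u)$, and Proposition \ref{local} applies.
\end{proof}

\subsection{The local spaces}
From now on the $V_{z_j}$ are finite-dimensional and irreducible.

\begin{prop}\label{localdim}
\begin{enumerate}
\item For $x\neq0$, the space $E_x(\chi)$ is a line if $[\chi]\in\Op^{\lambda_x}$ at $x$, and is zero otherwise.
\item If $E_0(\chi)\neq0$, then $\la\mu_0+\varrho,\mu_0+\varrho\ra=\la\lambda_0+\varrho,\lambda_0+\varrho\ra$. The dimension of $E_0(\chi)$ is at most a constant depending only on $(\g,\sigma,T)$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) We may assume that $\lambda_x-\mu_x$ is a sum of positive roots, since otherwise $E_x(\chi)=0$ and $[\chi]\notin\Op^{\lambda_x}$. Both $E_x(\chi)$ and the condition on the oper depend only on a finite jet of $\chi$ at $x$, and neither involves $\sigma$. We shall realize this jet in a model with $T=1$.

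Let $\varpi_i$ be the fundamental weights. Choose polynomials $q_i$ of large degree, with $q_i(x)\neq0$, such that
\[
\chi'(t)=\frac{\mu_x}{t-x}+\sum_i\varpi_i\,\frac{q_i'(t)}{q_i(t)}
\]
has the given jet. At a zero $y$ of $\prod_iq_i$, the residue of $\chi'$ is a dominant integral weight $\lambda_y$. The sum $\nu'$ of all the residues is dominant.

Consider the usual Gaudin model with $V_x$ at $x$ and the irreducible module of highest weight $\lambda_y$ at each $y$. Each $E_y(\chi')$ is a line, and $[\chi']\in\Op^{\lambda_y}$ at $y$. By Theorem \ref{complete} with $T=1$, the space $E_x(\chi)$ is isomorphic to the eigenspace with eigenvalue $[\chi']$ among the singular vectors of weight $\nu'$.

By \cite[Corollary 3.2]{Ryb}, the eigenvalues on singular vectors are exactly the opers with trivial monodromy and the prescribed residues. The weight of the eigenvector is determined by the residue at infinity. The Gaudin algebra acts on the singular vectors cyclically, as a Frobenius algebra \cite{Ryb,Lu}, so every eigenspace is a line. This proves (1).

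(2) The differential $Q_{0,\chi}$ differs from that of $K(\C)$ by terms which lower the degree $d$. So the top component of a nonzero element of $E_0(\chi)$ is a nonzero class in $H^0(K(\C))$. Lemma \ref{laplace} gives the equality of norms.

The possible $\mu_0$ lie in a translate of a lattice, so only finitely many lie on this sphere. For each of them, Lemma \ref{rat}(2) bounds $\dim E_0(\chi)$ independently of the regular part of $\chi$. Finally, only finitely many Borel subalgebras contain $\h$.
\end{proof}

Theorem \ref{complete} and Proposition \ref{localdim} prove parts (i)--(iii) of Theorem \ref{main}.

\subsection{Symmetric pairs}
Let $T=2$. The quadratic Hamiltonians are visibly Hermitian for real $z_j$. For the higher Hamiltonians the self-interaction terms make an argument necessary.

\begin{prop}\label{transpose}
If $T=2$, transposition maps the cyclotomic Gaudin algebra of $V$ onto that of $V^*$.
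\end{prop}
\begin{proof}
Let $\A'=\VV\otimes\VV\otimes\mathsf F'$, where $\mathsf F'$ is the ghost system of all of $\g$. The total level of the diagonal currents is zero, so there is a BRST differential $Q'$.

By the PBW theorem, $\A'$ is the tensor product of two subcomplexes. One is generated by the $b_x$ and the $Q'b_x$, and has cohomology $\C$. The other is generated by the second copy of $\VV$ and the $c$'s, and is the Chevalley complex of $\g[[t]]$ with coefficients in $\VV$. So $H^0(\A')=1\otimes\mathfrak Z$, and by symmetry $H^0(\A')=\mathfrak Z\otimes1$. Hence there is a bijection $Z\mapsto Z'$ of $\mathfrak Z$ such that $Z\otimes1-1\otimes Z'$ is $Q'$-exact.

Repeat \S\ref{sec:brst} for $\A'$, with $V_{z_j}\otimes V_{z_j}^*$ at $z_j$. The proof of Lemma \ref{expand} gives $\epsilon Q'=0$. The identity element of $V_{z_j}\otimes V_{z_j}^*$ is $\g$-invariant, so it is $Q'$-closed.

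At the origin, $Q'\vac$ is the term coming from the twisted propagator, as in \eqref{charge}. Its coefficients are multiples of $\tr_\g(\sigma\ad y)$, for $y\in\g^\sigma$. These vanish, because both eigenspaces of $\sigma$ are orthogonal representations of $\g^\sigma$.

So $\id_V$ defines a cocycle. Inserting $Z\otimes1-1\otimes Z'$ at $u$ and applying $\epsilon$, we obtain
\[
\big(Z(u)\otimes1-1\otimes Z'(u)\big)\id_V=0 .
\]
This says that the transpose of $Z(u)$ is $Z'(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iv)]
Choose a compact real form of $\g$ stable under $\sigma$, and invariant Hermitian forms on the $V_{z_j}$. Conjugation with respect to this real form preserves $\mathfrak Z$. For real $u$ and $z_j$ it preserves the swapping procedure. So the antilinear isomorphism $V\to V^*$ given by the Hermitian form carries the cyclotomic Gaudin algebra of $V$ to that of $V^*$.

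By Proposition \ref{transpose}, the algebra on $V$ is then closed under Hermitian adjoints. Being commutative, it is diagonalizable. Now apply (i).
\end{proof}

\begin{rem}
Take $N=1$ and $z_1=1$. For any symmetric pair we obtain an orthogonal decomposition of each branching multiplicity space,
\[
(V_\lambda)^\sing_\nu=\bigoplus_\chi\epsilon\big(E_1(\chi)\otimes E_0(\chi)\otimes\textstyle\bigotimes_{x\neq0,1}E_x(\chi)\big),
\qquad
\dim(V_\lambda)_\nu^\sing=\sum_\chi\dim E_0(\chi),
\]
where $\chi$ runs over the Cartan connections of Theorem \ref{main}(ii).
\end{rem}

\section{Examples and special cases}\label{sec:examples}

\subsection{Coxeter automorphisms}
Let $\g$ be simply laced, let $T$ be its Coxeter number, and take $\sigma=\omega^{\ad\varrho}$. By \eqref{l0},
\[
\lambda_0+\varrho=\sum_{\alpha>0}\Big(\frac T2-\la\varrho,\alpha\ra\Big)\alpha=0 .
\]
Every $\sigma$-stable Borel subalgebra containing $\h$ gives the same value. Proposition \ref{localdim}(2) then forces $\mu_0=\lambda_0$. So there are never Bethe roots at the origin, and every joint eigenspace in a weight space is a line, for all complex $z_j$.

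\subsection{A formula for the local differential}
Let $\g=\mathfrak{sl}_n$ and let $\sigma$ be inner. Suppose that $\sigma e_a=\omega^{m_a}e_a$ with $0<m_a<T$, for the simple roots $\alpha_a$ in a connected subdiagram. Consider one Bethe root of each of these colours at the origin. Put
\[
s_a=t_a^T,\qquad \theta_a=\frac1T\la\lambda_0+\varrho,\alpha_a\ra,\qquad
\Pi=\frac{\prod_at_a^{m_a-1}}{\prod_a(s_a-s_{a+1})} .
\]

A functional on $N_0^0$ in this weight is determined by its value on $\prod_a\hat f_a(t_a)\vac$. This value has the form $p\,\Pi$, with $p$ a power series in the $s_a$. Likewise a functional on $N_0^1$ is determined by its values $t_ap_a\Pi$ on the products in which $\hat f_a(t_a)$ is replaced by $c_{f_a}(t_a)$. The operator product expansions give $p_a=p_{a+1}$ on $s_a=s_{a+1}$.

The positive Cartan modes act as multiplication by the $s_a^k$, $k\geq1$. By \eqref{Qf} and \eqref{charge}, the transpose of $Q_{0,\chi}$ is
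\begin{equation}\label{dualQ}
(p_a)\longmapsto p=T\sum_a\Big(\theta_a-1+\sum_{b=a\pm1}\frac{s_a}{s_a-s_b}+O(s_a)\Big)p_a .
\end{equation}
Here $\theta_a-1$ collects the contributions of $\lambda_0$ and of the images $\omega^rt_a$, and $O(s_a)$ comes from the regular part of $\chi$. The space $E_0(\chi)$ is dual to the quotient of the space of possible $p$ by the image of \eqref{dualQ} and the multiples of the $s_a$.

\subsection{A Bethe root at the origin}\label{sec:ex1}
Let $\g=\mathfrak{sl}_4$ and $T=2$, and let $\sigma$ be conjugation by $\mathrm{diag}(1,-1,1,-1)$. Then $\lambda_0+\varrho=(1,1,-1,-1)$, so $\theta_2=1$. Suppose that $l_j=\la\lambda_{z_j},\alpha_2\ra>0$ for all $j$, and take $\nu=\sum_j\lambda_{z_j}-\alpha_2$. The standard Borel subalgebra is adapted to $\nu$.

Let $v$ be the product of the highest weight vectors. The $N$ vectors $f_2^{(j)}v$ form a basis of $V^\sing_\nu$. The Bethe equation of \cite{VY} reads
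\[
\sum_j\frac{l_j}{w^2-z_j^2}=0,
\]
and has at most $N-1$ orbits of solutions. By \eqref{dualQ}, the vector $\hat f_2[t^{-1}]\vac$ lies in $E_0(\chi)$ whenever $\mu_0=\lambda_0-2\alpha_2$. It gives a further eigenvector, $\sum_jz_j^{-1}f_2^{(j)}v$, which that equation misses.

\subsection{A two-dimensional eigenspace}\label{sec:ex2}
Let $\g=\mathfrak{sl}_6$ and $T=6$, and let $\sigma$ be conjugation by
\[
\mathrm{diag}(\omega,\omega^4,\omega^3,1,\omega,\omega^4).
\]
By \eqref{l0}, $\lambda_0+\varrho=(4,4,-2,-2,-2,-2)$. Hence
\[
(m_1,m_2,m_3)=(3,1,3),\qquad(\theta_1,\theta_2,\theta_3)=(0,1,0).
\]
Put $\gamma=\alpha_1+\alpha_2+\alpha_3$.

\begin{prop}
Suppose that $\lambda=\sum_j\lambda_{z_j}$ satisfies $\la\lambda,\alpha_1\ra\geq1$ and $\la\lambda,\alpha_3\ra\geq1$. Then, for all positions of the $z_j$, the cyclotomic Gaudin algebra has a two-dimensional joint eigenspace in $V^\sing_{\lambda-\gamma}$.
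\end{prop}
\begin{proof}
The hypothesis says that the standard Borel subalgebra is adapted to $\lambda-\gamma$. Take
\[
\chi(t)=\frac{\lambda_0-6\gamma}{t}+\sum_{j}\sum_{r=0}^5\frac{\lambda_{z_j}}{t-\omega^rz_j}.
\]
By Theorem \ref{complete} it is enough to show that $\dim E_0(\chi)=2$.

The residue of $p\,\Pi$ on $t_1=t_2$ is a correlator of the current $[f_1,f_2]$, which must be $O(t^3)$ at the origin. So $p$ vanishes on $s_1=s_2=0$, and similarly on $s_2=s_3=0$. Thus $p$ lies in the ideal $I=(s_2,s_1s_3)$. The same holds for each $p_a$.

Every element of $I$ occurs as some $p$. Indeed, the PBW monomials of the types $f_1f_2f_3$, $f_{12}f_3$, $f_1f_{23}$ and $f_{123}$, graded by the degree of $p$, have generating function
\[
\frac{q^2}{(1-q)^3}+\frac{2q^2}{(1-q)^2}+\frac q{1-q}=\frac{q+q^2-q^3}{(1-q)^3},
\]
and this is the Hilbert series of $I$.

Let $\mathfrak m=(s_1,s_2,s_3)$. Write
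\[
p_1=p_2+(s_1-s_2)r_1,\qquad p_3=p_2+(s_3-s_2)r_3 .
\]
Neither $s_1-s_2$ nor $s_3-s_2$ lies in $I$, so $r_1,r_3\in\mathfrak m$. Modulo $\mathfrak mI$, the right side of \eqref{dualQ} is $T$ times
\[
(\theta_1+\theta_2+\theta_3-1)p_2+\sum_{a=1,3}\big((\theta_a-1)(s_a-s_2)+s_a\big)r_a=s_2(r_1+r_3).
\]
This lies in $\mathfrak mI$. Therefore $E_0(\chi)\cong(I/\mathfrak mI)^*$, which has dimension $2$.
\end{proof}

The smallest case is $N=1$ and $\lambda=\varpi_1+\varpi_3$, where $V_{\lambda-\gamma}^\sing$ has dimension three.

\appendix
\section{A rationality lemma}\label{app}

Let $\varrho^\vee\in\h^\sigma$ be the half sum of the positive coroots. For $k\geq1$ let $\mathsf p_k$ be the mode with test function $\varrho^\vee t^{Tk}$.

\begin{lem}\label{rat}
\begin{enumerate}
\item Every finite-dimensional subspace of $\widehat\cK^0_\nu$ which is stable under the $\mathsf p_k$ lies in $\cK^0_\nu$.
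\item For each $x$, the vectors of a given weight in $N^0_x$ which are killed by the positive Cartan modes form a finite-dimensional space.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We have $\cK^0=U(\n_-(\cR))\otimes V$, and $\widehat\cK^0$ is its completion at infinity. In a fixed weight the PBW filtration has finite length, and only a finite-dimensional subspace of $V$ occurs. The $\mathsf p_k$ preserve this filtration, and they act locally finitely on $\cK^0_\nu$.

Choose a basis of $\n_-$ consisting of eigenvectors of both $\sigma$ and $\ad\varrho^\vee$, and put $s=t^T$. For a basis vector $y$, the equivariant Laurent series at infinity modulo polynomials form a copy of $\C((s^{-1}))/\C[s]=\C[s]^*$. The rational ones form the subspace $\C(s)/\C[s]$ of functionals with finite support.

So the PBW symbol of an element of $\widehat\cK^0_\nu$ is a finite collection of functionals on polynomial rings $\C[s_1,\dots,s_l]$, symmetric in the variables attached to equal basis vectors. The symbols of elements of $\cK^0_\nu$ are exactly the collections with finite support. Up to a scalar coming from $V$, the operator $\mathsf p_k$ acts by the transpose of multiplication by
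\[
-\sum_{a=1}^lh_as_a^k ,
\]
where the $h_a>0$ are the heights of the basis vectors.

For $k=1,\dots,l$ these polynomials have no common zero except the origin. To see this, group the variables according to their distinct nonzero values and use the Vandermonde determinant; the sums of the $h_a$ over the groups are positive. Hence $\C[s_1,\dots,s_l]$ is finite over the subalgebra that they generate. A functional lying in a finite-dimensional subspace stable under the $\mathsf p_k$ is therefore killed by an ideal of finite codimension, and so has finite support.

Now let $v$ lie in a finite-dimensional stable subspace. We have shown that its symbol is the symbol of some $v'\in\cK^0_\nu$. The difference $v-v'$ again lies in a finite-dimensional stable subspace, and has lower PBW degree. Induction on this degree completes the proof.

(2) Use the same symbols, with $s=t-x$ if $x\neq0$ and $s=t^T$ if $x=0$. The symbol of a vector killed by the positive Cartan modes consists of functionals on the algebras
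\[
\C[s_1,\dots,s_l]\Big/\Big(\sum_ah_as_a^k:\ k\geq1\Big).
\]
These algebras are finite-dimensional, and only finitely many of them occur in a given weight.
\end{proof}

\end{document}
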